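\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=29mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
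\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\RePart}{Re}

\title{Universal Wiener--Pitt sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\C$ be an infinite compact set and let $r_n$ be the least
radius for which $n$ discs cover $K$. Assume that
$r_{n+m}\le\exp(-1/r_n)$ for some fixed $m$ and all large $n$. We prove
that, on every locally compact abelian group, every measure whose
Fourier--Stieltjes transform takes values in $K$ has a natural spectrum.
No continuity assumption or norm bound is imposed. In particular, every
uncountable compact plane set contains a Cantor set which is a
Wiener--Pitt set for all locally compact abelian groups at once. We then
show that $m$ cannot be allowed to tend to infinity, however slowly,
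whatever function replaces the exponential, and that a sequence with
$a_{n+1}/a_n\to0$ need not form a Wiener--Pitt set. Finally, on infinite
product groups no symmetric Cantor set is a Wiener--Pitt set, however
thin it is. It follows that the class of Wiener--Pitt sets varies from
one infinite compact group to another.
\end{abstract}

\maketitle

\section{Definitions, background, and main results}\label{sec:intro}

\subsection{Wiener--Pitt sets}

Let $G$ be a locally compact Hausdorff abelian group with dual $\Gamma$,
and let $M(G)$ be its measure algebra. The Fourier--Stieltjes transform
of $\mu\in M(G)$ is
\[
 \wh\mu(\gamma)=\int_G\overline{\gamma(x)}\,d\mu(x),\qquad\gamma\in\Gamma.
\]
Powers, polynomials and exponentials of a measure are formed with respect
to convolution, whereas $f\mu$, for a function $f$ on $G$, is the measure
with density $f$ with respect to $\mu$. We write $\sigma(\mu)$ for the
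spectrum of $\mu$ in $M(G)$, $\spr(\mu)$ for its spectral radius, and
$m_H$ for the Haar probability measure of a compact subgroup $H$. The
$k$-fold iterate of the exponential function is denoted by $\exp_k$.

The spectrum always contains the closure of $\wh\mu(\Gamma)$. When the
two sets coincide, $\mu$ is said to have a \emph{natural spectrum}
\cite{Zafran}. Every nondiscrete group carries measures for which they
differ \cite{WienerPitt,Williamson}; this is the Wiener--Pitt phenomenon.
We study when it can be excluded by looking only at the set of values of
the transform.

\begin{definition}
A compact set $K\subset\C$ is a \emph{Wiener--Pitt set for $G$} if every
$\mu\in M(G)$ with $\wh\mu(\Gamma)\subset K$ has a natural spectrum. It
is a \emph{universal Wiener--Pitt set} if this holds for every locally
compact abelian group $G$.
\end{definition}

Finite sets are universal, because a measure with finitely many Fourier
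values is annihilated by a polynomial. The simplest infinite candidates
are the sets $\{0,a_1,a_2,\ldots\}$ with $a_n$ strictly decreasing to
zero, which are called \emph{positive null palettes} in \cite{Palettes}.

\subsection{Historical context}

For multipliers on $L^p(\T)$ with $1<p<\infty$, Sarnak \cite{Sarnak}
proved that the spectrum is natural as soon as the closure of the range
is countable. Nothing so general holds for measures: Graham's Riesz
products \cite{Graham} have Fourier values in a geometric palette and do
not have natural spectra.

Ohrysko and Wojciechowski \cite{OW} introduced Wiener--Pitt sets and
constructed a Cantor set with this property for the circle. Their proof
rests on the solution of the Littlewood conjecture, and they asked about
the Cantor group, where that tool is not available. Ohrysko, Sanders and
Wojciechowski \cite{OSW1} treated arbitrary compact abelian groups and
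rapidly decreasing palettes, but only for measures of norm at most one
which are strongly continuous, meaning that their variation vanishes on
every coset of a closed subgroup of infinite index. Very recently the
same authors \cite{OSW2} removed both restrictions for compact groups of
exponent two, for palettes in which $1/a_{n+1}$ is at least doubly
exponential in $1/a_n$. To our knowledge, no infinite set was known to be
a Wiener--Pitt set for all compact abelian groups, and no uncountable one
was known for the Cantor group.

Two facts delimit the possible arguments. First, Ohrysko \cite{Palettes}
showed that every palette contains the range of a nonzero purely singular
measure with transform vanishing at infinity, on every infinite compact
abelian group. A thin range therefore does not force a measure to be a
norm limit of linear combinations of idempotents. Second, the proofs in
\cite{OSW1,OSW2} split off one value at a time by rounding an almost
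integer-valued transform. By the work of M\'ela \cite{Mela}, such
rounding requires in general an error exponentially small in the norm,
which corresponds to a gap of the form $a_{n+1}\le\exp(-c/a_n)$.

\subsection{The covering criterion}

For an infinite compact set $K\subset\C$, let $r_n=r_n(K)>0$ be the least
$r$ such that $K$ can be covered by $n$ closed discs of radius $r$. Our
main result is proved in Section~\ref{sec:general}.

\begin{theorem}\label{thm:main}
Let $K\subset\C$ be infinite and compact. Suppose that there is an
integer $m\ge1$ such that
\begin{equation}\label{eq:criterion}
 r_{n+m}\le\exp(-1/r_n)\qquad\text{for all sufficiently large }n.
\end{equation}
Then $K$ is a universal Wiener--Pitt set.
\end{theorem}

The hypothesis is purely metric. It forces $K$ to be totally disconnected
(Lemma~\ref{lem:nets}), but it allows $K$ to be perfect.

\begin{corollary}\label{cor:cantor}
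Every uncountable compact subset of $\C$ contains a universal
Wiener--Pitt set homeomorphic to the Cantor set.
\end{corollary}

\begin{proof}
Take a nonempty perfect subset $P$ and integers $1\le i(n)\le n$ assuming
every positive integer value infinitely often. Start with distinct
$z_1,z_2\in P$ and $t_1=1$. If $z_1,\ldots,z_n$ have least mutual
distance $s_n$, put $t_n=\frac12\min\{t_{n-1},\exp(-2/s_n)\}$ and choose
a new point $z_{n+1}\in P$ within $t_n$ of $z_{i(n)}$. The closure of the
sequence is perfect, and it satisfies $r_n\le2t_n$ and $r_{n-1}\ge s_n/2$.
Hence \eqref{eq:criterion} holds with $m=1$.
\end{proof}

\begin{corollary}\label{cor:sequence}
Let $(a_n)$ be nonzero complex numbers with $|a_{n+1}|\le|a_n|/2$. If
$|a_{n+m}|\le\exp(-1/|a_n|)$ for some fixed $m$ and all large $n$, then
$\{0,a_1,a_2,\ldots\}$ is a universal Wiener--Pitt set.
\end{corollary}

\begin{proof}
We have $|a_n|/4\le r_n\le|a_n|$, so \eqref{eq:criterion} holds with $2m$
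in place of $m$.
\end{proof}

The case $m=1$ already covers the palettes of \cite{OSW2}, on all groups.
Larger values of $m$ go below the exponential gap mentioned above. For
example, $a_{n+1}\le\exp(-a_n^{-c})$ suffices for every $c>0$.

\subsection{Sharpness and the structure of the group}

Call $G$ \emph{wide} if some compact subgroup of $G$ has as a quotient a
product of infinitely many nontrivial compact groups. The Cantor group
$(\Z/2\Z)^\N$, the torus $\T^\N$ and the dual of the discrete rationals
are wide. On such groups the boundedness of $m$ is indispensable, and
it cannot be traded for a smaller function in place of $\exp(-1/t)$.

\begin{theorem}\label{thm:palette}
Let $\omega:(0,1]\to(0,1]$ be any function, let $m_n\ge1$ be integers
tending to infinity, and let $\eps_n>0$ tend to zero. There is a positive
null palette $\{0,a_1,a_2,\ldots\}\subset[0,1]$ with
\begin{equation}\label{eq:bad-palette}
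 a_{n+m_n}\le\omega(a_n),\qquad
 a_{n+1}\le\min\{a_n/2,\ a_n^{1+\eps_n}\}\qquad(n\ge1)
\end{equation}
which is not a Wiener--Pitt set for any wide group.
\end{theorem}

Thus, for a nondecreasing sequence $(m_n)$, the conditions
$a_{n+1}\le a_n/2$ and $a_{n+m_n}\le\exp(-1/a_n)$ force a palette to be
universal \emph{if and only if} $(m_n)$ is bounded. The choice
$\eps_n=n^{-1/2}$ shows that $a_{n+1}/a_n\to0$ is not sufficient.

For perfect sets there is an additive obstruction which no degree of
thinness removes.

\begin{theorem}\label{thm:subsums}
Let $a_n>0$ with $\sum_na_n<\infty$, and let
\begin{equation}\label{eq:subsums}
 K=\Bigl\{\sum_{n\in E}a_n:E\subset\N\Bigr\}.
\end{equation}
On every wide group there is a positive measure $\mu$ with
$\wh\mu(\Gamma)\subset K$ and $\sigma(\mu)\not\subset\R$.
\end{theorem}

Suitable sets of the form \eqref{eq:subsums} are Wiener--Pitt sets for
the circle, so the property depends on the group
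(Corollary~\ref{cor:dependence}).

\subsection{Organization and provenance of the arguments}

The proof of Theorem~\ref{thm:main} in Section~\ref{sec:general} has
three steps. The small clusters of $K$ determine idempotent measures of
controlled complexity. These idempotents give a filtration in which every
polynomial $F(\mu)$ becomes a martingale whose $j$th difference depends,
up to a summable error, on boundedly many values of $F$. The weak type
inequality for martingale transforms then bounds the singular part of
this martingale, and that bound controls the spectral radius of $F(\mu)$.
Section~\ref{sec:counter} proves Theorems~\ref{thm:palette}
and~\ref{thm:subsums}. Section~\ref{sec:applications} contains two
further consequences and the questions that we leave open.

Lemma~\ref{lem:cohen} is a quantitative form of the idempotent theorem
\cite{Cohen,Host} of the kind first obtained by Green and Sanders
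\cite{GreenSanders}, and we claim no novelty for it. Its proof follows
the Hilbert space splitting of Beke, Goh, Hatami, Jaffe and Naylor, as
applied to groups by Carenini; see \cite[Sections~2 and~4]{BGHJN}. We
include a short version with weaker bounds because we need it on infinite
groups. Polynomials in $\mu$ are used to remove unwanted values already
in \cite{OSW2}. The idea that a weak type inequality constrains the
singular part of a vector measure is taken from De Philippis and Rindler
\cite{DPR}, and a martingale analogue of their theorem for regular
filtrations was proved by Ayoush, Stolyarov and Wojciechowski \cite{ASW}.
Lemma~\ref{lem:martingale} is a variant suited to our filtration. The
counterexamples use Haar lifting as in \cite{Palettes} and the classical
device of mutually singular convolution powers.

\section{The covering criterion on locally compact abelian groups}
\label{sec:general}

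\subsection{Reduction to countable duals}

The first observation is standard; compare \cite{Zafran}.

\begin{lemma}\label{lem:disconnected}
If $\sigma(\mu)$ is totally disconnected, then $\mu$ has a natural
spectrum.
\end{lemma}

\begin{proof}
Otherwise some nonempty relatively clopen subset of $\sigma(\mu)$ misses
$\wh\mu(\Gamma)$. The corresponding Riesz idempotent is a nonzero measure
with zero transform, which is impossible.
\end{proof}

By the Bochner--Eberlein theorem \cite[Theorem~1.9.1]{Rudin}, a
continuous function $\phi$ on $\Gamma$ is the transform of a measure of
norm at most $C$ if and only if
\begin{equation}\label{eq:BE}
 \Bigl|\sum_ic_i\phi(\gamma_i)\Bigr|
 \le C\sup_{x\in G}\Bigl|\sum_ic_i\gamma_i(x)\Bigr|
\end{equation}
for all finite families $c_i\in\C$, $\gamma_i\in\Gamma$. Let $\Lambda$ be
a countable subgroup containing the $\gamma_i$, with the discrete
topology. Since $G$ has dense image in the compact group $\wh\Lambda$,
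the supremum in \eqref{eq:BE} may be taken over $\wh\Lambda$. Moreover,
if \eqref{eq:BE} fails for every $C$, then it does so inside a single
countable subgroup. Hence a continuous function is a Fourier--Stieltjes
transform exactly when its restrictions to all countable discrete
subgroups are, and its norm is the supremum of their norms.

Applying this to $\wh\mu$ and to $1/(\wh\mu-\zeta)$ with $\zeta\notin K$,
we see that the implication
\begin{equation}\label{eq:goal}
 \wh\mu(\Gamma)\subset K\quad\Longrightarrow\quad\sigma(\mu)\subset K
\end{equation}
holds on all groups once it holds on compact groups with countable dual.
\emph{For the rest of this section $G$ is compact and $\Gamma$ is
countable.}

For $\gamma\in\Gamma$ and a closed subgroup $H$, the transform of
$\gamma m_H$ is the indicator of the coset $\gamma+H^\perp$, and every
coset in $\Gamma$ arises in this way. Let $\JJ\subset M(G)$ be the closed
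linear span of the measures $\gamma m_H$.

\begin{lemma}\label{lem:J}
For every $\nu\in M(G)$,
\[
 \spr(\nu)\le\norm{\wh\nu}_\infty+2\dist(\nu,\JJ).
\]
If $\lambda$ is a countable convex combination of measures $m_H$, then
$\JJ$ contains every measure absolutely continuous with respect to
$\lambda$.
\end{lemma}

\begin{proof}
A finite linear combination $\nu'$ of measures $\gamma m_H$ has finitely
many Fourier values, so $\spr(\nu')=\norm{\wh{\nu'}}_\infty$. The spectral
radius is subadditive in a commutative algebra, whence
\[
 \spr(\nu)\le\norm{\wh{\nu'}}_\infty+\norm{\nu-\nu'}
 \le\norm{\wh\nu}_\infty+2\norm{\nu-\nu'}.
\]
For the second assertion, note that $\gamma\lambda\in\JJ$ for all
$\gamma$ and that trigonometric polynomials are dense in $L^1(\lambda)$.
\end{proof}

\subsection{Almost integer-valued transforms}

In the next lemma it matters only that the bounds are towers of fixed
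height.

\begin{lemma}\label{lem:cohen}
There is an absolute constant $M_0\ge1$ with the following property. If
$M\ge M_0$, $\norm\nu\le M$, and $g:\Gamma\to\Z$ satisfies
$\norm{\wh\nu-g}_\infty\le1/\exp_2(M)$, then $g$ is the transform of a sum
of at most $\exp_3(M)$ measures of the form $\pm\gamma m_H$.
\end{lemma}

\begin{proof}
Write $\nu=u_0\lambda$, where $\lambda$ is a probability measure and
$|u_0|\le M$. Regard the complex space $L^2(\lambda)$ as a real Hilbert
space with $\langle u,v\rangle=\RePart\int u\bar v\,d\lambda$, and put
$u^\sharp(\gamma)=\langle u,\gamma\rangle$. Then $|u^\sharp|\le\norm u$.
Multiplying $u$ by a character preserves its norm and translates
$u^\sharp$. Set
\[
 n=\lceil4M^2\rceil,\quad \eps_l=\frac{3^{-l}}{20},\quad
 \eta=\frac{\eps_n^2}2,\quad k=\lceil n/\eta\rceil,\quad D=2k^{k^2}.
\]
Call an integer-valued function \emph{simple} if it is bounded by $M+1$
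in modulus and its support consists of fewer than $D$ cosets of its group
of periods. We prove the following by induction on $l=0,\ldots,n$:
\begin{quote}
if $\norm u^2\le l/4$, $g$ is integer-valued and
$\norm{u^\sharp-g}_\infty\le\eps_l$, then $g$ is a sum of at most $2^l$
simple functions.
\end{quote}
The case $l=n$, $u=u_0$ gives the lemma, since
$\eps_n\ge1/\exp_2(M)$ and $2^nD(M+1)\le\exp_3(M)$ for large $M$.

For $l=0$ we have $g=0$. Let $l\ge1$ and suppose that $g$ is not simple.
As $|g|\le M+1$, its support contains at least $D$ cosets of its group of
periods. After a change of sign, $g$ is positive on at least $D/2$ of
them. Translating, we obtain $D/2$ pairwise distinct translates $g_i$ of
$g$ and vectors $u_i$ with
\[
 g_i(0)\ge1,\qquad\norm{u_i}=\norm u,\qquad
 \norm{u_i^\sharp-g_i}_\infty\le\eps_l.
\]
All inner products $\langle u_i,u_{i'}\rangle$ lie in $[-n/4,n/4]$, which
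is covered by $k$ intervals of length $\eta$. By Ramsey's theorem, any
colouring of the pairs of a $k^{k^2}$-element set with $k$ colours has a
monochromatic $k$-element subset. After relabelling, we therefore have
$|\langle u_i,u_{i'}\rangle-c|\le\eta$ for all distinct $i,i'\le k$, where
$c=\langle u_1,u_2\rangle$. For real $t_1,\ldots,t_k$ with sum zero,
\begin{equation}\label{eq:gram}
 \Bigl\|\sum_it_iu_i\Bigr\|^2
 =\sum_{i,i'}t_it_{i'}\bigl(\langle u_i,u_{i'}\rangle-c\bigr)
 \le\Bigl(\frac n2+k\eta\Bigr)\sum_it_i^2\le k\eps_n^2\sum_it_i^2.
\end{equation}

Let $w$ be the mean of $u_1,\ldots,u_k$. Fix $\gamma$ and take
$t_i=u_i^\sharp(\gamma)-w^\sharp(\gamma)$. Then
$\sum t_i^2=\langle\sum t_iu_i,\gamma\rangle$, and \eqref{eq:gram} gives
$\sum t_i^2\le k\eps_n^2$. In particular, $|t_i|\le\eps_l$ for some $i$.
Consequently there is an integer-valued $g'$ with
$\norm{w^\sharp-g'}_\infty\le2\eps_l$, and each $(u_i-w)^\sharp$ is within
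$3\eps_l=\eps_{l-1}$ of $g_i-g'$.

We have $\norm w\ge w^\sharp(0)\ge19/20$. Also $g_i\ne g'$ for all but at
most one $i$, and for those indices $\norm{u_i-w}\ge19/20$. The identity
\[
 \norm w^2+\frac1k\sum_{i=1}^k\norm{u_i-w}^2=\norm u^2
\]
now shows that $\norm w^2\le(l-1)/4$, and that
$\norm{u_i-w}^2\le(l-1)/4$ for some $i$. The inductive hypothesis applies
to $g'$ and to $g_i-g'$. Hence $g_i$, and with it $g$, is a sum of at
most $2^l$ simple functions.
\end{proof}

\subsection{Nets and cluster idempotents}

From now on $K$ satisfies \eqref{eq:criterion}.

\begin{lemma}\label{lem:nets}
There are finite sets $S_1\subsetneq S_2\subsetneq\cdots\subset K$ and
positive numbers $\delta_j=1/T_j$, with $T_1$ as large as desired, such
that for all $j$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every point of $K$ is at distance at most $\delta_j$ from $S_j$,
and distinct points of $S_j$ are at least $4\delta_j$ apart;
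\item $|S_{j+1}\setminus S_j|\le10m$ and $j\le|S_{j+1}|\le T_j$;
\item $T_{j+1}\ge\exp_8(T_j)$.
\end{enumerate}
In particular, $K$ is totally disconnected.
\end{lemma}

\begin{proof}
Choose $z_1\in K$. Let $z_{n+1}$ be a point of $K$ farthest from
$Z_n=\{z_1,\ldots,z_n\}$, and let $\rho_n$ be its distance from $Z_n$. The
sequence $(\rho_n)$ is nonincreasing and the points of $Z_{n+1}$ are at
least $\rho_n$ apart. Hence $r_n\le\rho_n\le2r_n$. For large $n$,
condition \eqref{eq:criterion} gives
\[
 \rho_{n+m}\le2\exp(-1/\rho_n)\le4^{-m}\rho_n,\qquad
 \frac1{\rho_{n+9m}}\ge\frac12\exp_9(1/\rho_n)\ge\exp_8(1/\rho_n).
\]
By the first estimate, $n\rho_n\to0$, and any $m$ consecutive large
integers include an $n$ with $\rho_n\le\rho_{n-1}/4$. Choose such integers
$n_j$ with $n_1$ large and $9m<n_{j+1}-n_j\le10m$. Put $S_j=Z_{n_j}$ and
$\delta_j=\rho_{n_j}$.
\end{proof}

Fix $\mu\in M(G)$ with $\wh\mu(\Gamma)\subset K$ and put
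$R=1+\norm\mu+2\max_{z\in K}|z|$. We take $T_1$ so large, in terms of
$R$, that the elementary comparisons between iterated exponentials used
below hold for all $T\ge T_1$.

Let $q_j:K\to S_j$ be the nearest point map. The points
$q_j(q_{j+1}(z))$ and $q_j(z)$ are at most $2\delta_j+\delta_{j+1}$ apart,
so they coincide. Thus $q_j\circ q_i=q_j$ for $i\ge j$.

\begin{lemma}\label{lem:idempotents}
For every $j$ and every $s\in S_j$, the indicator of
$\{\gamma:q_j(\wh\mu(\gamma))=s\}$ is the transform of a measure
$e_{j,s}$ which is a sum of at most $\exp_5(T_j)$ measures
$\pm\gamma m_H$.
\end{lemma}

\begin{proof}
Write $T=T_j$ and $S_{j+1}=\{w_1,\ldots,w_n\}$, so that $n\le T$. Put
$\pi_k(z)=\prod_{i\le k}(z-w_i)$. Then $\norm{\pi_k(\mu)}\le R^k$ and
\begin{equation}\label{eq:newton-small}
 \max_K|\pi_n|\le R^{T}\delta_{j+1}.
\end{equation}
The circle $|\zeta-s|=2\delta_j$ is at distance at least $\delta_j$ from
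$K$, and the part of $K$ inside it is $q_j^{-1}(s)$. Integrate the
identity
\[
 \frac1{\zeta-z}=\sum_{k=0}^{n-1}\frac{\pi_k(z)}{\pi_{k+1}(\zeta)}
 +\frac{\pi_n(z)}{\pi_n(\zeta)(\zeta-z)}
\]
over this circle against $d\zeta/2\pi i$. Since
$|\pi_k(\zeta)|\ge\delta_j^k$ there, we obtain a polynomial
$P=\sum_{k<n}c_k\pi_k$ with $|c_k|\le2T^k$ and
\[
 \bigl|\one_{q_j^{-1}(s)}(z)-P(z)\bigr|\le2T^n|\pi_n(z)|\qquad(z\in K).
\]
Let $M=\exp_2(T)\ge2(TR)^T$. Then $\norm{P(\mu)}\le M$, and the transform
of $P(\mu)$ differs from the required indicator by at most
$M\delta_{j+1}\le1/\exp_2(M)$. Apply Lemma~\ref{lem:cohen}.
\end{proof}

\subsection{A filtration adapted to the idempotents}

We need partitions which resolve a given list of measures $\gamma m_H$
but do not detect measures with very small Fourier coefficients. It is
essential that the bounds do not depend on the relative positions of the
subgroups.

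\begin{lemma}\label{lem:partition}
Let $\gamma_1,\ldots,\gamma_L\in\Gamma$, let $H_1,\ldots,H_L$ be closed
subgroups, and let $N\ge2$ be an integer. There is a family $\KK$ of
$(2N)^L$ nonnegative Borel functions on $G$ with sum one such that, for
every $\kappa\in\KK$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\norm{\wh{\kappa\nu}}_\infty\le2^L\norm{\wh\nu}_\infty$ for all
$\nu\in M(G)$;
\item on $\{\kappa>0\}$, each $\one_{H_i}$ is constant and each $\gamma_i$
is within $2\pi/N$ of a constant of modulus one.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $N$th root of unity $\zeta$, define a function on the unit circle
by $\tau_\zeta(\zeta e^{2\pi it})=\max\{0,1-N|t|\}$ for $|t|\le1/2$. These
functions sum to one. Each is a rotation of a triangle function with
nonnegative Fourier coefficients, so the moduli of its coefficients sum
to one. Let $\KK$ consist of the products
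\[
 \prod_{i=1}^L\one_{A_i}\cdot(\tau_{\zeta_i}\circ\gamma_i),\qquad
 A_i\in\{H_i,\,G\setminus H_i\},\quad\zeta_i^N=1.
\]
Property (ii) is clear.

Multiplication of $\nu$ by a character preserves $\norm{\wh\nu}_\infty$,
so multiplication by $\tau_\zeta\circ\gamma$ does not increase it. If
$H^\perp=\{\chi_1,\chi_2,\ldots\}$, then $\one_H$ is the bounded pointwise
limit of the functions $\prod_{i\le n}((1+\chi_i)/2)^n$, which are convex
combinations of characters. Hence multiplication by $\one_H$ does not
increase $\norm{\wh\nu}_\infty$ either, and multiplication by $1-\one_H$
at most doubles it. This proves (i).
\end{proof}

\begin{lemma}\label{lem:proportional}
Let $\kappa\ge0$ be a bounded Borel function, and let $H,H'$ be closed
subgroups whose indicators are constant on $\{\kappa>0\}$. If
$\kappa m_H$ and $\kappa m_{H'}$ are both nonzero, they are proportional.
\end{lemma}

\begin{proof}
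The set $\{\kappa>0\}$ lies in $H\cap H'$. The restrictions of $m_H$ and
$m_{H'}$ to this compact group are nonzero and translation invariant, so
both are multiples of its Haar measure.
\end{proof}

By a \emph{filtered space} we mean a probability space $(\Omega,\FF,\PP)$
together with finite algebras $\FF_1\subset\FF_2\subset\cdots$ which
generate $\FF$. The atoms of $\FF_j$ are the \emph{cells of level $j$}. We
identify $L^1(\PP)$ with the space of complex measures absolutely
continuous with respect to $\PP$.

\begin{proposition}\label{prop:filtration}
There are a filtered space and a linear isometry $\nu\mapsto\wt\nu$ from
$M(G)$ into the complex measures on $(\Omega,\FF)$ with the following
properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $\nu$ and $j$ we have
$\sum_Q|\wt\nu(Q)|\le\exp_7(T_j)\norm{\wh\nu}_\infty$, where $Q$ runs over
the cells of level $j$.
\item Each $\wt e_{j,s}$ belongs to $L^1(\PP)$ and is within $\delta_j^2$
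of an $\FF_j$-measurable element of $L^1(\PP)$.
\item For all $\nu$ we have $\dist(\nu,\JJ)\le\dist(\wt\nu,L^1(\PP))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enumerate $\Gamma$, with repetitions if it is finite. At stage $j$, list
all pairs $(\gamma,H)$ occurring in the representations of the measures
$e_{j,s}$, $s\in S_j$, given by Lemma~\ref{lem:idempotents}. Add the pairs
$(\gamma,G)$ for the first $j$ characters $\gamma$. The list has length
$L_j\le2T_j\exp_5(T_j)$. Let $\KK_j$ be the family which
Lemma~\ref{lem:partition} provides for this list and
$N_j=\lceil\exp_6(T_j)\rceil$.

Put
\[
 \Omega=\Bigl\{(x,\kappa_1,\kappa_2,\ldots)\in G\times\prod_j\KK_j:
 \kappa_j(x)>0\text{ for all }j\Bigr\}.
\]
Let $\FF_j$ be generated by the labels $\kappa_1,\ldots,\kappa_j$, and let
$\FF$ be generated by all the labels. Every character is listed at all
late stages, so by Lemma~\ref{lem:partition}(ii) the labels determine
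$\gamma(x)$ as a pointwise limit. Since the characters generate the Borel
sets of $G$, the coordinate $x$ is $\FF$-measurable.

Given $x\in G$, choose the labels independently, taking
$\kappa\in\KK_j$ with probability $\kappa(x)$. Integrating the resulting
probability measures on $\Omega$ against $d\nu(x)$ defines $\wt\nu$. Thus,
for the cell $Q$ with labels $\kappa_1,\ldots,\kappa_j$ and a Borel set
$B\subset G$,
\begin{equation}\label{eq:lift}
 \wt\nu(Q\cap\{x\in B\})=\int_B\kappa_1\cdots\kappa_j\,d\nu.
\end{equation}
The map is contractive, and the image of $\wt\nu$ under $x$ is $\nu$, so
it is an isometry. The restriction $\wt\nu|_Q$ depends linearly on the
measure $\kappa_1\cdots\kappa_j\nu$. By \eqref{eq:lift} and
Lemma~\ref{lem:partition}(i),
\[
 \sum_Q|\wt\nu(Q)|\le\norm{\wh\nu}_\infty\prod_{i\le j}(4N_i)^{L_i}.
\]
The logarithm of the product is at most
$4T_j^2\exp_5(T_j)^2\le\exp_6(T_j)$. This proves (a).

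Let $\lambda_j$ be the average of the measures $m_H$ listed at stage $j$.
Choose $c_j>0$ recursively, writing
$\lambda^{(j)}=\sum_{i\le j}c_i\lambda_i$, so that $c_{j+1}\le c_j/2$ and
\begin{equation}\label{eq:weights}
 2c_{j+1}\le\wt\lambda^{(j)}(Q)/N_j
\end{equation}
for each of the finitely many cells $Q$ of level $j$ with
$\wt\lambda^{(j)}(Q)>0$. These conditions are homogeneous, so we may then
normalize to have $\sum c_j=1$. Set $\lambda=\sum c_j\lambda_j$ and
$\PP=\wt\lambda$. The image under $x$ of an element of $L^1(\PP)$ is
absolutely continuous with respect to $\lambda$, so (c) follows from
Lemma~\ref{lem:J}. It is also clear that $\wt e_{j,s}\in L^1(\PP)$.

To finish the proof of (b), let $(\gamma,H)$ be listed at stage $j$, and
let $Q$ be a cell of level $j$ with $\wt m_H(Q)>0$.
Lemma~\ref{lem:proportional}, applied to $\kappa_1\cdots\kappa_j$, shows
that $\wt\lambda^{(j)}|_Q$ is a positive multiple of $\wt m_H|_Q$. By
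\eqref{eq:weights}, the positive measure $\PP-\wt\lambda^{(j)}$ has mass
at most $\PP(Q)/N_j$. Therefore
\[
 \Bigl\|\wt m_H|_Q-\frac{\wt m_H(Q)}{\PP(Q)}\,\PP|_Q\Bigr\|
 \le\frac{2\,\wt m_H(Q)}{N_j}.
\]
On $Q$, the function $\gamma(x)$ is within $2\pi/N_j$ of a constant of
modulus one. Summing over $Q$, we find that
$\wt{\gamma m_H}=\gamma(x)\wt m_H$ is within $9/N_j$ of an
$\FF_j$-measurable density. Since $9\exp_5(T_j)/N_j\le\delta_j^2$,
assertion (b) follows.
\end{proof}

\subsection{Singular parts of martingale transforms}

A complex measure $\alpha$ on a filtered space is \emph{admissible} if
$\alpha(Q)=0$ for every cell $Q$ with $\PP(Q)=0$. Let $E_j\alpha$ be the
function equal to $\alpha(Q)/\PP(Q)$ on each cell $Q$ of level $j$ and
positive probability. For admissible $\alpha$ these functions form a
martingale, with
\[
 \norm{E_j\alpha}_1=\sum_Q|\alpha(Q)|\le\norm\alpha.
\]
Put $\Delta_j\alpha=E_{j+1}\alpha-E_j\alpha$, so that
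$\norm{\Delta_j\alpha}_1\le2\norm{E_{j+1}\alpha}_1$.

Burkholder's weak type inequality \cite{Burkholder} provides an absolute
constant $C_0$ such that, for every complex martingale $(X_j)_{j\ge J}$,
all complex numbers $c_j$ with $|c_j|\le c$, and all $t>0$,
\begin{equation}\label{eq:burkholder}
 t\,\PP\Bigl(\sup_{n\ge J}\Bigl|\sum_{j=J}^nc_j(X_{j+1}-X_j)\Bigr|>t\Bigr)
 \le C_0\,c\,\sup_j\E|X_j|.
\end{equation}
Martingale transforms are not bounded on $L^1$. The next lemma says that
they nevertheless satisfy a norm estimate modulo absolutely continuous
measures.

\begin{lemma}\label{lem:martingale}
Let $\alpha_1,\ldots,\alpha_d,\beta$ be admissible measures, and let
$c_{j,k}$ be complex numbers with $|c_{j,k}|\le c$. If
\[
 \sum_{j\ge1}\Bigl\|\Delta_j\beta-\sum_{k=1}^dc_{j,k}\Delta_j\alpha_k\Bigr\|_1
 <\infty,
\]
then
\[
 \dist(\beta,L^1(\PP))\le3dC_0\,c\sum_{k=1}^d\norm{\alpha_k}.
\]
\end{lemma}

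\begin{proof}
The error terms are martingale differences whose sum converges in
$L^1(\PP)$. Subtracting this sum from $\beta$ does not change the distance
in question. We may therefore assume that
$\Delta_j\beta=\sum_kc_{j,k}\Delta_j\alpha_k$ for all $j$.

The $L^1$-bounded martingale $Y_j=E_j\beta$ converges almost surely to
some $Y\in L^1(\PP)$. Let $A_J=\{|Y_J|>2|Y|\}$. On $A_J$,
\[
 \tfrac12|Y_J|<|Y-Y_J|<\tfrac32|Y_J|.
\]
Let $Q$ be a cell of level $J$ and positive probability on which
$|Y_J|=y>0$. Almost everywhere on $Q\cap A_J$ there is a $k$ with
\[
 \sup_{n\ge J}\Bigl|\sum_{j=J}^nc_{j,k}\Delta_j\alpha_k\Bigr|>\frac y{2d}.
\]
Apply \eqref{eq:burkholder} to the martingales
$(\one_QE_j\alpha_k)_{j\ge J}$, whose $L^1$ norms are at most
$|\alpha_k|(Q)$. This gives
\[
 y\,\PP(Q\cap A_J)\le2dC_0\,c\sum_k|\alpha_k|(Q).
\]
Summing over $Q$, we obtain
\[
 \E\bigl(|Y-Y_J|\one_{A_J}\bigr)\le3dC_0\,c\sum_k\norm{\alpha_k}.
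\]
Outside $A_J$ we have $|Y-Y_J|\le3|Y|$, so the integral of $|Y-Y_J|$ over
the complement of $A_J$ tends to zero by dominated convergence. Finally,
the variation of $\beta-Y\PP$ on $\FF_i$ is at most $\E|Y_J-Y|$ for every
$J\ge i$. Since the algebras $\FF_i$ generate $\FF$,
\[
 \norm{\beta-Y\PP}\le\limsup_{J\to\infty}\E|Y_J-Y|
 \le3dC_0\,c\sum_k\norm{\alpha_k}.\qedhere
\]
\end{proof}

\subsection{Interpolation and the spectrum}

We now work on the space of Proposition~\ref{prop:filtration} and write
$\Delta_j\nu$ for $\Delta_j\wt\nu$. Put
\[
 W_j=(S_{j+2}\setminus S_j)\cup q_j(S_{j+2}\setminus S_j),\qquad d=40m.
\]
By Lemma~\ref{lem:nets}(ii), $|W_j|\le d$ for all $j$. For a polynomial
$F$, let $\norm F_{\mathrm{Lip}}$ be the sum of $\max_K|F|$ and the
Lipschitz constant of $F$ on $K$.

\begin{lemma}\label{lem:local}
For every polynomial $F$, the measure $\wt{F(\mu)}$ is admissible. If $F$
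vanishes on $W_j$, then
\[
 \norm{\Delta_jF(\mu)}_1\le4\delta_j\norm F_{\mathrm{Lip}}.
\]
\end{lemma}

\begin{proof}
Let $\nu=F(\mu)$ and $\nu_i=\sum_{s\in S_i}F(s)e_{i,s}$. Then
\begin{equation}\label{eq:approximants}
 \wh{\nu_i}=F\circ q_i\circ\wh\mu,\qquad
 \norm{\wh\nu-\wh{\nu_i}}_\infty\le\delta_i\norm F_{\mathrm{Lip}}.
\end{equation}
By Proposition~\ref{prop:filtration}(a), $\wt\nu_i(Q)\to\wt\nu(Q)$ for
every cell $Q$. Each $\wt\nu_i$ belongs to $L^1(\PP)$, so $\wt\nu$ is
admissible.

Suppose that $F$ vanishes on $W_j$, and let $z\in K$. If
$q_{j+2}(z)\in S_j$, then $q_{j+2}(z)=q_j(z)$. Otherwise both points lie
in $W_j$. In either case $F$ takes the same value at them, and hence
$\nu_{j+2}=\nu_j$. Thus
\[
 \Delta_j\nu=\Delta_j\nu_j+\Delta_j(\nu-\nu_{j+2}).
\]
The operator $\Delta_j$ annihilates $\FF_j$-measurable densities. By
Proposition~\ref{prop:filtration}(b), the first term therefore has norm
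at most
\[
 2|S_j|\delta_j^2\max_K|F|\le2\delta_j\norm F_{\mathrm{Lip}}.
\]
By part (a) of that proposition and \eqref{eq:approximants}, the second
has norm at most
\[
 2\exp_7(T_{j+1})\,\delta_{j+2}\norm F_{\mathrm{Lip}}
 \le2\delta_j\norm F_{\mathrm{Lip}}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:distance}
For every bounded open set $U\supset K$ there is a constant $C$,
depending on $K$, $U$ and $\mu$, such that
\[
 \dist(F(\mu),\JJ)\le C\sup_U|F|
\]
for all polynomials $F$.
\end{proposition}

\begin{proof}
Choose a cycle $\Sigma$ in $U\setminus K$ which winds once around every
point of $K$. Let $V_j(z)=\prod_{w\in W_j}(z-w)$ and
\[
 I_j(z)=\frac1{2\pi i}\int_\Sigma F(\zeta)\,
 \frac{V_j(\zeta)-V_j(z)}{V_j(\zeta)(\zeta-z)}\,d\zeta
 =\sum_{k=0}^{d-1}c_{j,k}z^k.
\]
By Cauchy's formula, $I_j=F$ on $W_j$. The polynomials $V_j$ have degree
at most $d$ and all their roots in $K$. Their coefficients are therefore
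uniformly bounded, and $|V_j|\ge\min\{1,\dist(\Sigma,K)\}^d$ on $\Sigma$.
It follows that
\[
 |c_{j,k}|\le C'\sup_U|F|,
\]
with $C'$ independent of $j$, $k$ and $F$. In particular,
$\sup_j\norm{F-I_j}_{\mathrm{Lip}}<\infty$. Applying
Lemma~\ref{lem:local} to $F-I_j$ for each $j$, we get
\[
 \sum_j\Bigl\|\Delta_jF(\mu)-\sum_{k=0}^{d-1}c_{j,k}\Delta_j(\mu^k)\Bigr\|_1
 \le4\sum_j\delta_j\norm{F-I_j}_{\mathrm{Lip}}<\infty.
\]
Lemma~\ref{lem:martingale} and Proposition~\ref{prop:filtration}(c) give
the assertion with $C=3dC_0C'\sum_{k<d}\norm{\mu^k}$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Let $\zeta\notin K$ and $\pi(z)=\prod_{w\in S_{j+1}}(z-w)$. By
\eqref{eq:newton-small} and Lemma~\ref{lem:nets},
\[
 \max_K|\pi|\le\frac{R^{T_j}}{\exp_8(T_j)},\qquad
 |\pi(\zeta)|\ge\min\{1,\dist(\zeta,K)\}^{T_j}.
\]
For a sufficiently large $j$, the polynomial $P=\pi/\pi(\zeta)$ therefore
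satisfies $P(\zeta)=1$ and $K\subset U:=\{|P|<1/2\}$. Lemma~\ref{lem:J}
and Proposition~\ref{prop:distance}, applied to the powers of $P$, yield
\[
 \spr(P(\mu))^n=\spr(P^n(\mu))\le(1+2C)2^{-n}\qquad(n\ge1).
\]
Hence $\spr(P(\mu))\le1/2$, and $\zeta\notin\sigma(\mu)$ by the spectral
mapping theorem.

This proves \eqref{eq:goal} for compact groups with countable dual, and
thus for all locally compact abelian groups. Since $K$ is totally
disconnected, Lemma~\ref{lem:disconnected} shows that the spectrum is
natural.
\end{proof}

\section{Counterexamples and group structure}\label{sec:counter}

\subsection{Haar measures of random subgroups}

Let $G$ be wide and let $I$ be a countably infinite set. Replace each
factor in the definition of a wide group by a nontrivial metrizable
quotient, and regroup the factors. This shows that some compact subgroup
$H\le G$ maps onto a group
\[
 G_*=\prod_{i\in I}G_i,
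\]
where all the $G_i$ are infinite, compact and metrizable. For
$\gamma=(\gamma_i)\in\wh{G_*}$, let $\supp\gamma$ be the finite set of
indices with $\gamma_i\ne0$.

\begin{lemma}\label{lem:transfer}
Let $K\subset\R$ contain zero. Suppose that $\nu\in M(G_*)$ has Fourier
values in $K$ and that $\norm{e^{-it\nu}}\ge e^{ct}$ for some $c>0$ and
all $t>0$. Then there is $\mu\in M(G)$ with $\wh\mu(\Gamma)\subset K$ and
$\sigma(\mu)\not\subset\R$. If $\nu$ is positive, so is $\mu$.
\end{lemma}

\begin{proof}
Let $\mu\in M(H)\subset M(G)$ be the Haar lift of $\nu$, that is, the
measure which projects to $\nu$ and is invariant under the kernel of
$H\to G_*$. Its transform on $\wh H$ is the extension of $\wh\nu$ by zero
\cite[Lemma~2.1]{Palettes}. The projection $M(H)\to M(G_*)$ is a
contractive unital homomorphism, so $\norm{e^{-it\mu}}\ge e^{ct}$. Hence
$\spr(e^{-i\mu})>1$, which is incompatible with a real spectrum.
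\end{proof}

Let $(X,\mathfrak m)$ be a finite positive measure space and let
$(A_i)_{i\in I}$ be measurable subsets of $X$. For
$\xi_1,\ldots,\xi_k\in X$ put
\[
 B(\xi_1,\ldots,\xi_k)=\{i\in I:\xi_1,\ldots,\xi_k\in A_i\}.
\]
For $B\subset I$, let $m_B$ be the Haar probability measure of the
subgroup $\{x\in G_*:x_i=0\text{ for }i\in B\}$. Its transform is the
indicator of $\{\gamma:\supp\gamma\subset B\}$, and it depends weak-star
continuously on $B\in2^I$. We define a positive measure by
\begin{equation}\label{eq:mixture}
 \rho=\int_Xm_{B(\xi)}\,d\mathfrak m(\xi),\qquad\text{so that}\qquad
 \wh\rho(\gamma)=\mathfrak m\Bigl(\bigcap_{i\in\supp\gamma}A_i\Bigr).
\end{equation}
The powers of $\rho$ can be told apart whenever the number $k$ can be
recovered from the set $B(\xi_1,\ldots,\xi_k)$.

\begin{lemma}\label{lem:powers}
Suppose that there are a set $X'\subset X$ of measure $c>0$ and a Borel
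function $\Phi:2^I\to[0,\infty]$ with $\Phi(I)=0$ such that, for every
$k\ge1$ and almost every $(\xi_1,\ldots,\xi_k)\in X^k$,
\[
 \Phi(B(\xi_1,\ldots,\xi_k))=
 \begin{cases}
 k,&\xi_1,\ldots,\xi_k\in X',\\
 \infty,&\text{otherwise}.
 \end{cases}
\]
Then, for every entire function $\sum_kb_kz^k$,
\[
 \Bigl\|\sum_{k\ge0}b_k\rho^k\Bigr\|\ge\sum_{k\ge0}|b_k|c^k.
\]
\end{lemma}

\begin{proof}
Since $m_B*m_{B'}=m_{B\cap B'}$, the measure $\rho^k$ is the integral of
$m_{B(\xi_1,\ldots,\xi_k)}$ over $X^k$; also $\rho^0=m_I$. The groups $G_i$
are infinite, so $\{i:x_i=0\}=B$ for $m_B$-almost every $x$. The disjoint
Borel sets
\[
 D_l=\{x\in G_*:\Phi(\{i:x_i=0\})=l\},\qquad l=0,1,\ldots,
\]
therefore satisfy $\rho^k(D_k)=c^k$ and $\rho^k(D_l)=0$ for $l\ne k$. The
measure in the statement gives mass $b_lc^l$ to $D_l$.
\end{proof}

\subsection{Lacunary palettes}

We first use random vectors over large finite fields to obtain a measure
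with few Fourier values at each scale. A perturbation of small norm then
pulls these values apart.

\begin{proof}[Proof of Theorem~\ref{thm:palette}]
Let $p_1,p_2,\ldots$ be primes, to be chosen below, and give
$X=\prod_{j\ge1}\mathbb F_{p_j}^{\,j}$ the product of the uniform
probability measures. Let $I$ consist of the pairs $(j,\ell)$, where
$\ell$ is a nonzero linear form on $\mathbb F_{p_j}^{\,j}$, and put
$A_{j,\ell}=\{\xi:\ell(\xi^{(j)})=0\}$. Define
\[
 \Phi(B)=\limsup_{j\to\infty}\,\dim\bigcap_{\ell:(j,\ell)\in B}\ker\ell.
\]
Then $\Phi(I)=0$. For $B=B(\xi_1,\ldots,\xi_k)$, the intersection is the
span of $\xi_1^{(j)},\ldots,\xi_k^{(j)}$. These vectors are dependent with
probability at most $2^{k-j}$, so $\Phi(B)=k$ almost surely. By
Lemma~\ref{lem:powers} with $X'=X$, the measure \eqref{eq:mixture}
satisfies
\begin{equation}\label{eq:growth}
 \norm{e^{-it\rho^2}}\ge e^t\qquad(t>0).
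\end{equation}

Let $k_j(\gamma)\in\{0,\ldots,j\}$ be the dimension of the span of
$\{\ell:(j,\ell)\in\supp\gamma\}$, and put $w_j=p_j^{-k_j}$. Then
$\wh\rho=\prod_jw_j$. Each $w_j$ is itself the transform of a probability
measure: in \eqref{eq:mixture}, replace $A_{i,\ell}$ by $X$ for all
$i\ne j$. The sets
\[
 \Lambda_j=\{\gamma:k_i(\gamma)=0\text{ for all }i>j\}
\]
are subgroups which increase from $\Lambda_0=\{0\}$ to $\wh{G_*}$. There
are $j!$ integer tuples $\bk=(\bk_1,\ldots,\bk_{j-1})$ with
$0\le\bk_i\le i$. For each of them set
\[
 E_{j,\bk}=\{\gamma\in\Lambda_j\setminus\Lambda_{j-1}:
 k_i(\gamma)=\bk_i\text{ for }i<j\}.
\]
These sets partition $\wh{G_*}\setminus\{0\}$. The indicator of a level
set of $k_i$ is a polynomial in $w_i$. Hence $\one_{E_{j,\bk}}$ is the
transform of a measure whose norm is at most a constant $C_j$ depending
only on $j$ and $p_1,\ldots,p_{j-1}$.

Assign to the tuples $\bk$ distinct numbers
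$\theta(\bk)\in\{1/j!,2/j!,\ldots,1\}$, and define a measure $h_j$ by
\[
 \wh{h_j}=\sum_{\bk}p_j^{-\theta(\bk)}w_j\one_{E_{j,\bk}}.
\]
We require $p_j$ to be so large that
$\norm{h_j}\le j!\,C_j\,p_j^{-1/j!}\le2^{-j-1}$. Put $h=\sum_jh_j$ and
$\nu=\rho^2+h$. Since $\norm{e^{ith}}\le e^{t/2}$, estimate
\eqref{eq:growth} gives $\norm{e^{-it\nu}}\ge e^{t/2}$.

We have $\wh\nu(0)=1$, and the values of $\wh\nu$ on
$\Lambda_j\setminus\Lambda_{j-1}$ belong to the \emph{$j$th block}, which
consists of the numbers
\[
 p_j^{-k-\theta(\bk)}+p_j^{-2k}\prod_{i<j}p_i^{-2\bk_i},\qquad1\le k\le j.
\]
Each of them lies between $p_j^{-k-\theta(\bk)}$ and twice that quantity.
The $j\cdot j!$ exponents $k+\theta(\bk)$ lie in $(1,j+1]$ and differ
pairwise by at least $1/j!$. Put $\beta_j=1/(2(j+1)!)$. If $p_j$ is
sufficiently large, any two elements $a'<a$ of the block therefore
satisfy
\begin{equation}\label{eq:block}
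 a'\le\min\{a/2,\ a^{1+\beta_j}\}.
\end{equation}

It remains to choose the primes and the palette together. Given
$a_1,\ldots,a_n$, call a positive number \emph{small} if it is less than
$a_n/2$, $a_n^{1+\eps_n}$, and all of $\omega(a_1),\ldots,\omega(a_n)$.
Start with $a_1=1$. At step $j$, append small numbers one at a time until
the length $n$ of the sequence satisfies $m_l\ge j\cdot j!$ and
$\eps_l\le\beta_j$ for all $l>n$. Then choose $p_j$ so large that the
preceding requirements hold and the largest element of the $j$th block
is small. Append that block in decreasing order.

The second inequality in \eqref{eq:bad-palette} follows from
\eqref{eq:block} and the definition of a small number. The first holds
because $a_n$ and $a_{n+m_n}$ never belong to the same block. The palette
does not depend on the groups $G_i$ and contains all values of $\wh\nu$.
Lemma~\ref{lem:transfer} completes the proof.
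\end{proof}

\subsection{Symmetric Cantor sets}

\begin{proof}[Proof of Theorem~\ref{thm:subsums}]
Let $X=[0,a_1)$ with Lebesgue measure. We build a tree of half-open
intervals with root $X$, treating its nodes one at a time, generation by
generation. For the $l$th node $u$, choose an index $n(u)$ not used
before such that
\[
 a_{n(u)}\le\min\{|u|/2,\ 2^{-l-1}a_1\}.
\]
The children of $u$ are $\lfloor|u|/a_{n(u)}\rfloor\ge2$ disjoint
subintervals of length $a_{n(u)}$. They leave uncovered a part of $u$ of
measure less than $a_{n(u)}$. Hence the set $X'$ of points lying in a node
of every generation has measure $c\ge a_1/2$.

Let $I$ be the family of all unions of finitely many pairwise disjoint
nodes, no two of which are siblings. It is countable and contains
$\varnothing$ and $X$. Every member of $I$ has measure in $K$: the root
has length $a_1$, and nodes with different parents have lengths $a_n$ with
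different indices $n$.

The family $I$ is closed under intersection. Indeed, for $A,A'\in I$, the
set $A\cap A'$ is the disjoint union of the nonempty sets $u\cap u'$,
where $u$ and $u'$ are constituent nodes of $A$ and $A'$, and each such
set is a node. Suppose that two of these nodes, $v$ and $v'$, are
siblings. They are not both constituents of $A$, so some constituent of
$A$ strictly contains one of them, and hence contains their parent. The
same holds for $A'$. The piece of $A\cap A'$ containing $v$ then contains
the parent of $v$, a contradiction.

Apply \eqref{eq:mixture} to the family $I$, indexed by itself. By the last
two paragraphs, $\wh\rho$ takes its values in $K$. For $B\subset I$ put
\[
 \Phi(B)=\limsup_{g\to\infty}\#\{u\text{ of generation }g:
 u\cap A\ne\varnothing\text{ for all }A\in B\}.
\]
This is a Borel function, and $\Phi(I)=0$ because $\varnothing\in I$. Let
$B=B(\xi_1,\ldots,\xi_k)$, where the $\xi_l$ are distinct.

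Suppose that all the $\xi_l$ belong to $X'$. In every sufficiently late
generation, the nodes containing them have distinct parents, so their
union belongs to $B$. A node therefore meets all members of $B$ exactly
when it contains one of the $\xi_l$, and $\Phi(B)=k$.

Suppose instead that some $\xi_l\notin X'$, and let $u$ be the smallest
node containing it. Every member of $B$ contains $u$, so all descendants
of $u$ are counted and $\Phi(B)=\infty$.

Lemma~\ref{lem:powers} now gives $\norm{e^{-it\rho}}\ge e^{ct}$, and
Lemma~\ref{lem:transfer} applies.
\end{proof}

\section{Applications and problems from the literature}
\label{sec:applications}

\subsection{Dependence on the group}

Theorem~\ref{thm:subsums} shows that the Cantor sets to which the
argument of \cite{OW} applies need not be universal.

\begin{corollary}\label{cor:dependence}
There is a Cantor set which is a Wiener--Pitt set for $\T$ but not for
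any wide group.
\end{corollary}

\begin{proof}
The assertion about $\T$ is the argument of \cite{OW}. In
\cite[Section~5, proof of Theorem~1]{OW} one finds positive numbers
$s_n\to0$ and a set $U=-U$, a union of open discs centred at the points
$\pm s_n$, such that every continuous $\nu\in M(\T)$ with
$\wh\nu(\Z)\subset U\cup\{0\}$ has $\nu^2\in L^1(\T)$. For a sufficiently
rapidly decreasing subsequence $(a_n)$ of $(s_n)$, the set
\eqref{eq:subsums} is a Cantor set with $K-K\subset U\cup\{0\}$.

Let $\wh\mu(\Z)\subset K$, and split $\mu=\mu_d+\mu_c$ into its discrete
and continuous parts. By \cite{GlicksbergWik},
$\wh{\mu_d}(\Z)\subset\overline{\wh\mu(\Z)}\subset K$. Thus $\wh{\mu_c}$
has values in $K-K$, and $\mu_c^2\in L^1(\T)$. A multiplicative functional
on $M(\T)$ other than a Fourier evaluation vanishes on $L^1(\T)$, so it
takes the same value at $\mu$ and at $\mu_d$. Discrete measures have
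natural spectra. Hence $\sigma(\mu)\subset K$, and
Lemma~\ref{lem:disconnected} applies. The assertion about wide groups is
Theorem~\ref{thm:subsums}.
\end{proof}

\subsection{Rounding without loss of norm}

The main tool of \cite{OSW2} is a version of M\'ela's theorem with control
of the norm, proved there for compact groups of exponent two. Our proof
of Theorem~\ref{thm:main} does not use such a statement, but the same
lemmas give one on every group, with a weaker dependence of the error on
the norm.

\begin{proposition}\label{prop:rounding}
For all $M\ge1$ and $0<\delta\le1$ there is $\eps>0$ with the following
property. If $G$ is a locally compact abelian group, $\mu\in M(G)$ has
$\norm\mu\le M$, and $g:\Gamma\to\Z$ satisfies
$\norm{\wh\mu-g}_\infty\le\eps$, then $g=\wh\nu$ for a measure $\nu$ with
$\norm\nu\le\norm\mu+\delta$.
\end{proposition}

\begin{proof}
We may assume that $M\ge M_0$. Put $L=\lceil\exp_3(M)\rceil$,
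$N=\lceil8\pi L/\delta\rceil$, and
\[
 \eps=\min\{1/\exp_2(M),\ \tfrac12\delta(4N)^{-L}\}.
\]
The function $g$ is continuous, so by \eqref{eq:BE} it suffices to treat
compact groups with countable dual. Lemma~\ref{lem:cohen} gives
$g=\wh\nu$, where $\nu=\sum_i\pm\gamma_im_{H_i}$ has at most $L$ terms.
Take $\KK$ from Lemma~\ref{lem:partition}. By
Lemma~\ref{lem:proportional}, each $\kappa\nu$ is within
$(2\pi/N)\sum_i\int\kappa\,dm_{H_i}$ of a scalar multiple of a positive
measure. Consequently
\[
 \norm\nu\le\sum_{\kappa\in\KK}\Bigl|\int\kappa\,d\nu\Bigr|+\frac{4\pi L}N
 \le\norm\mu+(4N)^L\eps+\frac{4\pi L}N\le\norm\mu+\delta.\qedhere
\]
\end{proof}

\subsection{Further directions}

Condition \eqref{eq:criterion} is sharp in its dependence on $m$, but we
have not characterized universal Wiener--Pitt sets. The following
problems remain.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Is every palette with $a_{n+1}\le a_n^2$ universal?
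Theorem~\ref{thm:palette} excludes exponents tending to one, while
Corollary~\ref{cor:sequence} needs an exponential gain within boundedly
many steps.
\item If a compact abelian group is not wide, is every sufficiently thin
set of the form \eqref{eq:subsums} a Wiener--Pitt set for it?
\item Does Theorem~\ref{thm:main} hold in the Fourier--Stieltjes algebra
of a nonabelian group? Commutativity is used essentially in
Proposition~\ref{prop:filtration}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ASW}
R. Ayoush, D. Stolyarov and M. Wojciechowski,
\emph{Alberti's type rank one theorem for martingales}, arXiv:2307.11381.

\bibitem{BGHJN}
C. Beke, M. K. Goh, H. Hatami, S. Jaffe and D. Naylor,
\emph{A characterization of idempotent Schur multipliers},
arXiv:2607.14316.

\bibitem{Burkholder}
D. L. Burkholder, \emph{Martingale transforms},
Ann. Math. Statist. \textbf{37} (1966), 1494--1504.

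\bibitem{Cohen}
P. J. Cohen, \emph{On a conjecture of Littlewood and idempotent measures},
Amer. J. Math. \textbf{82} (1960), 191--212.

\bibitem{DPR}
G. De Philippis and F. Rindler,
\emph{On the structure of $\mathcal A$-free measures and applications},
Ann. of Math. (2) \textbf{184} (2016), 1017--1039.

\bibitem{GlicksbergWik}
I. Glicksberg and I. Wik,
\emph{The range of Fourier--Stieltjes transforms of parts of measures},
Conference on Harmonic Analysis, Lecture Notes in Math. \textbf{266},
Springer, 1972, 73--77.

\bibitem{Graham}
C. C. Graham, \emph{A Riesz product proof of the Wiener--Pitt theorem},
Proc. Amer. Math. Soc. \textbf{44} (1974), 312--314.

\bibitem{GreenSanders}
B. Green and T. Sanders,
\emph{A quantitative version of the idempotent theorem in harmonic
analysis}, Ann. of Math. (2) \textbf{168} (2008), 1025--1054.

\bibitem{Host}
B. Host, \emph{Le th\'eor\`eme des idempotents dans $B(G)$},
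Bull. Soc. Math. France \textbf{114} (1986), 215--223.

\bibitem{Mela}
J.-F. M\'ela, \emph{Mesures $\eps$-idempotentes de norme born\'ee},
Studia Math. \textbf{72} (1982), 131--149.

\bibitem{Palettes}
P. Ohrysko, \emph{Fourier--Stieltjes palettes on compact abelian groups},
arXiv:2611.21340.

\bibitem{OSW1}
P. Ohrysko, T. Sanders and M. Wojciechowski,
\emph{Wiener--Pitt sets for compact Abelian groups}, arXiv:2510.24578.

\bibitem{OSW2}
P. Ohrysko, T. Sanders and M. Wojciechowski,
\emph{Wiener--Pitt sets for compact Boolean groups}, arXiv:2612.03824.

\bibitem{OW}
P. Ohrysko and M. Wojciechowski,
\emph{On the relationships between Fourier--Stieltjes coefficients and
spectra of measures}, Studia Math. \textbf{221} (2014), 117--140;
arXiv:1305.3324.

\bibitem{Rudin}
W. Rudin, \emph{Fourier Analysis on Groups}, Interscience, New York, 1962.

\bibitem{Sarnak}
P. Sarnak, \emph{Spectra of singular measures as multipliers on $L^p$},
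J. Funct. Anal. \textbf{37} (1980), 302--317.

\bibitem{WienerPitt}
N. Wiener and H. R. Pitt,
\emph{On absolutely convergent Fourier--Stieltjes transforms},
Duke Math. J. \textbf{4} (1938), 420--436.

\bibitem{Williamson}
J. H. Williamson,
\emph{A theorem on algebras of measures on topological groups},
Proc. Edinburgh Math. Soc. \textbf{11} (1959), 195--206.

\bibitem{Zafran}
M. Zafran, \emph{On the spectra of multipliers},
Pacific J. Math. \textbf{47} (1973), 609--626.

\end{thebibliography}

\end{document}
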